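\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Nb}{N_{\mathrm b}}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfF}{\mathsf F}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calU}{\mathcal U}
\newcommand{\calY}{\mathcal Y}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Explicit Third-Order-Optimal Codes for the Torn-Paper Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The torn-paper channel severs each link of an $N$-bit word with probability $p_N$ and shuffles the pieces. If $\alpha_N=p_N\log N$ tends to $\alpha$, its capacity is $e^{-\alpha}$. Known polynomial-time codes come within any fixed distance of this value, but they use randomly drawn designs and control only the average error.
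This paper determines the best rate at blocklength $N$ to within $(\log N)^{-2+o(1)}$. It is the sum of $e^{-\alpha_N}$, a positive term of order $\log\log N/\log N$, and an explicit term of size $O(1/\log N)$.
We also give a deterministic code that attains all three terms. Its construction, encoding, and decoding take time $N^{1+o(1)}$, and its maximal error probability is at most $\exp(-N^{1-o(1)})$.
\end{abstract}

\section{Introduction}

In the torn-paper channel (TPC), a word of $N$ bits is torn between any two neighboring symbols with probability $p_N$, independently. The receiver can read every piece from left to right but is not told where it came from. Shomorony and Vahid~\cite{SV} proposed the model as an abstraction of strand breakage in DNA storage. They proved that the capacity is $e^{-\alpha}$ when
\begin{equation}
  \alpha_N\triangleq p_N\log N\longrightarrow\alpha\in(0,\infty).
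  \label{eq:regime}
\end{equation}

Xu and Wang~\cite{XW} and Liu and Raviv~\cite{LR2} recently approached this capacity in polynomial time. Both split the codeword into interleaved tracks and use each decoded track to place more fragments, a method called \textit{successive revelation} (SR) in~\cite{XW}. With a fixed number $M$ of tracks, the codes of~\cite{XW} reach rate $e^{-\alpha}-O(1/M)$. In both works a good design is shown to exist by averaging over random matrices and shifts, and the guarantee concerns a uniformly random message. These results do not give an explicit code that is reliable for every message. They also leave open how the best rate depends on $N$.

This paper addresses both points. We show that the largest rate at blocklength $N$, for any fixed error probability in $(0,1)$, is
\begin{equation}
  e^{-\alpha_N}
  +\frac{\alpha_Ne^{-2\alpha_N}}{\log N}\log\frac{\log N}{\alpha_N}
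  +\frac{\alpha_N\,c(\alpha_N)}{\log N}
  \label{eq:intro-rate}
\end{equation}
up to an error of at most $(\log N)^{-2+o(1)}$, where $c$ is given in Definition~\ref{def:c}. In particular, for $p_N=\alpha/\log N$ the optimal rate converges to capacity \textit{from above}. We construct an explicit code whose rate is within $(\log N)^{-3/2+o(1)}$ of~\eqref{eq:intro-rate}, so it wastes $o(1)$ bits per fragment. The code uses no randomness, runs in time $N^{1+o(1)}$, and decodes each message with failure probability at most $\exp(-N^{1-o(1)})$.

The gain comes from fragments that cannot yet be placed. An SR decoder ignores a fragment until about $\log N$ of its bits have been revealed. Our decoder starts to use it one stage earlier. It guesses which fragments lie where, weights each guess by the conditional law of the cuts, and checks the guess with a hash whose length is matched to its weight. The weights multiply across stages, so the cut pattern is paid for only once, at its entropy.

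Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes the notation and the model. Section~\ref{sec:results} states the two theorems. The code is described in Section~\ref{sec:construction}, the proofs are in Section~\ref{sec:analysis}, and Section~\ref{sec:conclusion} closes with open questions.

\section{Related Work}
\label{sec:related}

The first structured codes for the TPC used a pilot sequence of fixed density~\cite{SV,LR1} and stay a constant below capacity. The $M$-track SR codes~\cite{XW} achieve all rates below
\[
  R_M(\alpha)=\frac1M\sum_{j=1}^{M-1}\Bigl(1+\frac{\alpha M}{j}\Bigr)e^{-\alpha M/j},
\]
which is smaller than $e^{-\alpha}$ and tends to it as $M\to\infty$. The pilot-recycling codes of~\cite{LR2} achieve $e^{-\alpha}-\varepsilon$ for every fixed $\varepsilon>0$, with cubic bounds on the preprocessing and alignment times. These two papers are the closest to ours. We take from them the periodic tracks, the use of a shift, and the placement of fragments against decoded tracks.

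Ravi, Vahid, and Shomorony~\cite{RVS} treated lost and noisy fragments, and Liu and Raviv~\cite{LR3} determined the capacity in the presence of substitutions. These results concern the leading term of the rate. Our converse follows~\cite{SV,RVS} in setting short fragments aside and charging a reordering cost to long ones. The lower-order terms require, in addition, an account of the gaps between long fragments and of repeats in the codeword. Worst-case tearing is studied in~\cite{BMYY,Wang}.

Several of our tools come from other coding problems. Storing the side information for one block inside another is the chaining technique; see, e.g.,~\cite{MW,MHU}. Sending only parities of hash values, one level at a time, is familiar from document exchange~\cite{IMS} and generalized concatenation~\cite{BZ}. Deterministic document-exchange protocols let the encoder search a small sample space and transmit its choice~\cite{CJLW,Haeupler}, and we do the same. The converse describes repeats by pointers, in the manner of Ziv and Lempel~\cite{ZL}.

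\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

Logarithms and the entropy $H$ are in bits. We assume~\eqref{eq:regime} and that $N$ is sufficiently large. Put
\begin{gather*}
  p=p_N,\qquad n=\log N,\qquad \lambda=\log n,\qquad \Delta=\ceil{\lambda^3},\\
  h=\ceil n+\Delta,\qquad h_0=\floor n-\Delta,\qquad L=\ceil{10\lambda/p}.
\end{gather*}
The symbol $\Ot$ hides a fixed power of $\lambda$, and implied constants may depend on $\alpha$. We often use that $2^{\delta\Delta}$ exceeds every fixed power of $n$ for each constant $\delta>0$. The restriction of a word $x$ to a set $I$ of coordinates is $x_I$.

\subsection{Channel Model}

Each boundary between consecutive coordinates carries an independent Bernoulli$(p)$ \textit{cut variable}. The cuts divide the coordinates into intervals called \textit{fragments}, and the output $\calY$ is the multiset of their contents. An interval of length $\ell$ away from the ends of the word is a fragment with probability
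\[
  \rho_\ell\triangleq p^2(1-p)^{\ell-1}.
\]
Note that $(1-p)^L\leq n^{-14}$ and that $\rho_\ell\geq n^{-O(1)}$ for $\ell\leq L$.

A fragment is \textit{long} if its length is at least $h$, and \textit{short} otherwise. In an infinite cut sequence the fragment lengths are i.i.d., and each is long with probability $\theta\triangleq(1-p)^{h-1}$. Group the fragments into \textit{cycles}, each consisting of zero or more short fragments followed by a long one. Let the \textit{gap} $\sfG_i$ be the total length of the short fragments of cycle $i$, and let $\sfF_i$ be the length of its long fragment. All these variables are independent. Writing $\sfG,\sfF$ for generic copies and $P_\sfG,P_\sfF$ for their laws, we have
\[
  \E\sfF=h-1+\frac1p,\qquad
  \E[\sfG+\sfF]=\frac1{p\theta},\qquad
  \rho_\ell=p\theta P_\sfF(\ell)\quad(\ell\geq h).
\]
Both variables have mean $O(n)$ and hence entropy $O(\lambda)$.

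\subsection{Codes and Error Criterion}

A code is an injective map from a message set $\calU$ to $\F_2^N$, together with a deterministic decoder. Its \textit{maximal} and \textit{average} error probabilities are the maximum and the mean, over messages, of the probability of incorrect decoding. For $0<\varepsilon<1$, let $K^*(N,\varepsilon)$ be the largest value of $\log|\calU|$ among codes with average error probability at most $\varepsilon$. Running times refer to a random-access machine and assume that $p$ is given as a fraction with $O(\log N)$ digits.

\subsection{Standard Tools}

\begin{enumerate}
\item[(F1)] \textit{Reed--Solomon (RS) codes}~\cite{Justesen,Shoup}. For $\ell\leq2^s$, there is a systematic code of length $\ell$ over $\F_{2^s}$ with $r$ parity symbols that corrects $e_1$ errors and $e_2$ erasures whenever $2e_1+e_2\leq r$. It can be constructed, encoded, and decoded deterministically in time $\ell s^{O(1)}$.
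\item[(F2)] \textit{Almost independence}~\cite{AGHP}. For all $\ell,q,\delta$, there is a family of $(q\delta^{-1}\log\ell)^{O(1)}$ words in $\F_2^\ell$ such that, on any $q'\leq q$ coordinates, a random member shows each pattern with probability within $\delta$ of $2^{-q'}$. Each bit of a member is computable from the member's index in time polynomial in $q$, $\log\ell$, and $\log\delta^{-1}$.
\item[(F3)] \textit{Bounded differences}~\cite{McD}. Suppose that a function of $q$ independent variables changes by at most $d$ when one variable changes. Then it exceeds its mean by $t$ with probability at most $\exp(-2t^2/(qd^2))$, and the same holds for the lower tail.
\end{enumerate}

\section{Main Results}
\label{sec:results}

The third-order term involves the following constant.

\begin{definition}[Three-term expansion]
\label{def:c}
For $a>0$, let $\varphi_a(t)$ be the probability that a unit-rate Poisson process divides $[0,t]$ into pieces that are all shorter than $a$. Set
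\[
  \Psi(a)\triangleq\int_0^\infty\varphi_a(t)\log\frac1{\varphi_a(t)}\,\mathrm dt,
  \qquad
  c(a)\triangleq e^{-a}\Bigl(\log e-\frac a2\Bigr)-e^{-2a}\Psi(a),
\]
and
\[
  \calK_N\triangleq Ne^{-\alpha_N}+Np\,e^{-2\alpha_N}\log\frac1p+Np\,c(\alpha_N).
\]
\end{definition}

The integral converges because $\varphi_a(t)\leq(1-e^{-a})^{\floor{t/a}}$. The rate $\calK_N/N$ equals~\eqref{eq:intro-rate}.

\begin{theorem}[Explicit achievability]
\label{thm:code}
Under~\eqref{eq:regime}, the code of Section~\ref{sec:construction} carries
\[
  K\geq\calK_N-\Ot\bigl(N/(\log N)^{3/2}\bigr)
\]
message bits and has maximal error probability at most $\exp(-N^{1-o(1)})$. Its encoder and decoder are deterministic and run in time $N^{1+o(1)}$, including all preprocessing from $N$ and $p$.
\end{theorem}

The expansion has a counting interpretation. Lemma~\ref{lem:expansion} shows that $\calK_N$ is essentially
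\begin{equation}
  \calI_N\triangleq Np\theta\Bigl(\E\sfF-\log\frac{Np\theta}{e}-H(\sfG)\Bigr).
  \label{eq:IN}
\end{equation}
There are about $Np\theta$ long fragments. Each delivers its own bits, while the receiver must learn its rank among the long fragments and the gap before it. A rank and a nonzero gap together cost $\log N+O(1)$ bits. However, a fraction $\theta$ of the gaps are zero, and each of these saves about $\log(1/p)$ bits. This saving is the second term of $\calK_N$. The next theorem shows that no code does appreciably better.

\begin{theorem}[Optimal code size]
\label{thm:size}
Under~\eqref{eq:regime}, for every fixed $0<\varepsilon<1$,
\[
  \bigl|K^*(N,\varepsilon)-\calK_N\bigr|=\Ot\bigl(N/(\log N)^2\bigr).
\]
\end{theorem}

\section{The Construction}
\label{sec:construction}

\subsection{Layout}

Let $M$ be the power of two in $[\sqrt n,2\sqrt n)$, and set
\begin{gather*}
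  w=\ceil{L/M},\qquad k=\ceil{\sqrt n\,\lambda^{-3/2}},\qquad b=M\ceil{n^2/(\lambda^4M)},\\
  g=\ceil{n^{12}},\qquad V=\ceil{n^4},\qquad \Nb=gb\Bigl\lfloor\frac{N-N/n^2}{Vgb}\Bigr\rfloor .
\end{gather*}
A codeword is a \textit{header} of length $N-V\Nb=\Theta(N/n^2)$ followed by a \textit{payload} $x$, whose coordinates are numbered from zero. The payload consists of \textit{batches} $1,\ldots,V$ of length $\Nb$. Each batch is divided into \textit{pages}, and each page into $g$ \textit{cells} of length $b$. All cells of a page except the first and last are \textit{middle cells}. Batches $v,\ldots,V$ have total length $N_v\triangleq(V-v+1)\Nb$.

We attach one more independent cut variable to the right end of the codeword. A payload interval is then called a fragment if its two end boundaries are cut and its internal ones are not, which always has probability $\rho_{|I|}$ for an interval $I$. The true channel is obtained by conditioning on a cut at the right end.

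For $0\leq j<M$, \textit{track} $T_j$ consists of the coordinates whose residue modulo $M$ is the $(\log M)$-bit reversal of $j$. Let $S_j=T_0\cup\cdots\cup T_{j-1}$ and $a_j(I)=|I\cap S_j|$ for $0\leq j\leq M$. For $j\geq1$, the set $S_j$ contains all multiples of $M/2^{\floor{\log j}}$. Therefore,
\begin{equation}
  \text{at most $2M/j$ intervals $I$ share a given start and a given value of $a_j(I)$.}
  \label{eq:spread}
\end{equation}
An interval of length at most $L$ meets each track in at most $w$ coordinates.

An interval $I$ is \textit{usable} if $h\leq|I|\leq L$. A usable interval is \textit{$j$-localized} if $a_j(I)\geq h$, and \textit{$j$-active} if $a_j(I)<h\leq a_{j+1}(I)$. It is $j$-active for exactly one $j=j(I)$, and then $a_j(I)\geq h-w$.

A string of length $|I|$ \textit{$j$-matches} $I$ if, when placed on $I$, it agrees with $x$ on $I\cap S_j$. An interval $j$-matches $I$ if its content does. For a $j$-active $I$ in batch $v$, let $\calC_j(I)$ be the set of intervals within batches $v,\ldots,V$ that $j$-match $I$. Let $\calL_j(I)\subseteq\calC_j(I)$ consist of those that are fragments. The sizes of these two sets will be compared with
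\begin{equation}
  D_j(I)\triangleq\Bigl(1+\frac1n\Bigr)N_v2^{-\min\{a_j(I),h_0\}},
  \qquad
  \Lambda_j(I)\triangleq\Bigl(1+\frac1n\Bigr)\rho_{|I|}D_j(I),
  \label{eq:budgets}
\end{equation}
respectively. Both numbers lie between $2^\Delta n^{-O(1)}$ and $2^{O(w)}$.

\subsection{Hypotheses and Hashes}

Fix a middle cell $C$ of batch $v$. Its \textit{local pattern} $\omega$ consists of the $b+2L+1$ cut variables inside or at the ends of the interval obtained by extending $C$ by $L$ coordinates on both sides. The local pattern determines all usable fragments that meet $C$. Since $2L<b$, these fragments lie in the page, and nonadjacent cells have disjoint local patterns.

Let $\pi$ be the set of usable fragments contained in $C$, regarded as intervals. Let $\pi_j$ and $A_j$ be the sets of its $j$-localized and $j$-active members. Thus $\pi_0=\emptyset$, $\pi_{j+1}=\pi_j\cup A_j$, and $\pi_M=\pi$. Call $\omega$ \textit{tame} if it has at most $\ceil{6bp}$ cuts and $|A_j|\leq k$ for all $j$. There are $2^{O(n/\lambda^3)}$ tame patterns, and each has probability at least $2^{-O(n/\lambda^3)}$.

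A \textit{hypothesis} at stage $j$ is a set $A$ of intervals for which
\[
  P_j(A\mid\pi_j)\triangleq\Pr\{A_j=A\mid\pi_j,\ \omega\text{ is tame}\}>0.
\]
Let $f_j(A)$ count the coordinates of $C\cap T_j$ that lie neither in a member of $A$ nor in a $j$-localized fragment. Here localized fragments that cross an end of $C$ are included. The \textit{cost} and \textit{level} of $A$ are
\begin{equation}
  \kappa_j(A)\triangleq\log\frac1{P_j(A\mid\pi_j)}+\sum_{I\in A}\log\Lambda_j(I)+f_j(A),
  \qquad
  t_j(A)\triangleq\ceil{\kappa_j(A)/\Delta}+1.
  \label{eq:cost}
\end{equation}
Since $kw=O(n/\sqrt\lambda)$ and $f_j(A)\leq b/M$, every level is at most $t_{\max}\triangleq\ceil{n^{3/2}}$. Define
\begin{equation}
  r_{j,t}\triangleq\Bigl\lceil(g-2)\bigl(\Pr\{\omega\text{ is tame},\ t_j(A_j)\geq t\}+n^{-5}\bigr)\Bigr\rceil .
  \label{eq:parities}
\end{equation}
These numbers depend on $v$ but not on the cell or the message. They and the laws $P_j$ are computed by listing the tame patterns.

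Write $W_j=x_{C\cap T_j}$. A word $W'$ indexed by $C\cap T_j$ \textit{fits} strings $(y_I)_{I\in A}$ if it agrees with every $j$-localized fragment and with each $y_I$ placed on $I$. The fitting words form an affine space, possibly empty, of size at most $2^{f_j(A)}$.

Each page has a binary matrix $\Gamma$ with $t_{\max}\Delta$ rows and $b/M$ columns. The successive $\Delta$-bit blocks of $\Gamma W'$ are the \textit{hash symbols} of $W'$. A \textit{collision} in the page consists of
\begin{itemize}
\item a middle cell with a tame pattern, a stage $j$, and a hypothesis $A$;
\item a member of $\calL_j(I)$ for each $I\in A$;
\item a word $W'\neq W_j$ that fits the contents of these members and has the same first $t_j(A)$ hash symbols as $W_j$.
\end{itemize}

\subsection{Encoder}

Batch $v$ has a \textit{sketch} of a fixed length $\sigma_v$, and Lemma~\ref{lem:sketch} shows that $\sigma_v<\Nb$. Put $\sigma_{V+1}=0$. For $v=V,V-1,\ldots,1$, the encoder performs three steps.
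\begin{enumerate}
\item It fills batch $v$ with the sketch of batch $v+1$ and $\Nb-\sigma_{v+1}$ new message bits.
\item It adds a shift to each track of the batch, chosen as in Lemma~\ref{lem:shift}. The batch is now final.
\item It forms the sketch of batch $v$ from the following items:
\begin{enumerate}
\item the indices of the $M$ shifts;
\item for each page, its first and last cells and a matrix $\Gamma$, which is chosen by Lemma~\ref{lem:hash} if the page satisfies condition (R2) below and is zero otherwise;
\item for each page, stage $j$, and $1\leq t\leq t_{\max}$, the $r_{j,t}$ RS parities over $\F_{2^\Delta}$ of the vector of $t$th hash symbols of the words $W_j$ of the middle cells;
\item $O(\Nb/n^2)$ bits of RS parities over $\F_{2^h}$ for the whole batch, enough to repair any fraction $n^{-2}$ of its pages.
\end{enumerate}
\end{enumerate}
These steps read only batches $v,\ldots,V$, so the procedure is not circular.

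The header consists of as many \textit{records} of length $4h+3$ as fit, padded with zeros. The sketch of batch $1$ is RS-encoded over $\F_{2^h}$ into one symbol per record. Record $i$ is
\[
  110\;c_1\,0\;c_2\,0\cdots c_{2h}\,0,
\]
where $c_1\cdots c_{2h}$ lists the $h$-bit index $i$ and the $i$th symbol. The header ends in $0$ and does not contain $111$.

\subsection{Decoder}

The decoder collects all substrings of received fragments that have the form of a record. It keeps one symbol for each index that appears and RS-decodes the sketch of batch $1$. It then handles batches $v=1,\ldots,V$ in turn.

At the start of batch $v$, the decoder knows its sketch. Hence it knows the prefix of the codeword that ends with the first cell of the batch. The \textit{pool} is the set of received strings of length between $h$ and $L$ that are not substrings of this prefix. Each page is decoded separately, in stages $j=0,\ldots,M-1$. Before stage $j$ the page is known on $S_j$, so for any interval $I$ in the page the decoder can find the \textit{list} of pool strings that $j$-match $I$. Stage $j$ has two steps.
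\begin{enumerate}
\item \textit{Placement.} Every $j$-localized interval that meets a middle cell and has a nonempty list is declared a fragment, and its content is taken from the list. This determines the hypotheses and their levels in every middle cell.
\item \textit{Guessing.} All middle cells are initially unresolved. For $t=1,\ldots,t_{\max}$, the decoder computes the $t$th hash symbol of each resolved cell and recovers those of the other cells by erasure decoding. In each unresolved cell, it then tries every hypothesis $A$ of level $t$ and every choice of one string from the list of each $I\in A$. By Gaussian elimination, it looks for a word that fits the chosen strings and has the $t$ known hash symbols. The first word found is taken as $W_j$, and the cell is resolved.
\end{enumerate}
The decoder abandons the page and fills it with zeros if the list of a $j$-active interval $I$ is longer than $D_j(I)$, if the declared $\pi_j$ arises from no tame pattern, if there are too many erasures, or if a cell is never resolved.

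After the last page, it corrects the batch with the parities in item (d) and removes the shifts. This yields the message bits of batch $v$ and the sketch of batch $v+1$.

\section{Reliability and Rate Analysis}
\label{sec:analysis}

Theorem~\ref{thm:code} rests on three ingredients. The shifts give nearly every page the matching statistics of a random word. Such a page is decoded correctly with high probability. The costs of the true hypotheses add up to about $N-\calI_N$. We establish these in order and then prove the two theorems.

\subsection{Shifts and Regular Pages}

A \textit{mask} is a set $(I\cap S_j)-\min I$, where $|I|\leq L$ and $0\leq j\leq M$. There are $n^{O(1)}$ masks, and an initial segment of a mask is a mask. For a batch $v$ and a mask $Q$ with $|Q|\leq h_0$, let $\mu_{v,Q}$ be the empirical law of $x_{s+Q}$ over the $\Nb-L+1$ starts $s$ for which $[s,s+L)$ lies in the batch. Put
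\[
  \Phi_{v,Q}\triangleq2^{|Q|}\sum_z\mu_{v,Q}(z)^2\geq1 .
\]
For a mask $Q$ with $|Q|=h$, let $N\Phi_Q$ be the number of ordered pairs $s\neq s'$ in the payload with $x_{s+Q}=x_{s'+Q}$.

\begin{lemma}[Choice of shifts]
\label{lem:shift}
For every message, the encoder can choose the shifts in time $N^{1+o(1)}$, with $O(w)$ index bits each, so that the final payload satisfies $\Phi_{v,Q}\leq1+2^{-\Delta/2}$ and $\Phi_Q\leq2^{-\Delta/2}$ for all $v$ and $Q$ as above.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of all $\Phi_{v,Q}$ and all $\Phi_Q$, and let $\nu=n^{O(1)}$ be the number of terms of the first kind. For uniform $x$ and $s\neq s'$, the event $x_{s+Q}=x_{s'+Q}$ has probability $2^{-|Q|}$, since its equations have distinct largest coordinates (cf.~\cite{XW}). Hence $\E\Phi\leq\nu+n^{O(1)}2^{-\Delta}$.

At any point during encoding, let $\overline\Phi$ be the mean of $\Phi$ when the tracks already shifted are held fixed and all other payload bits are uniform. Draw the next shift from the family (F2) with $q=2w$ and $\delta=2^{-2w-\Delta}$, which has $2^{O(w)}=N^{o(1)}$ members. The function $\Phi$ is a nonnegative combination of indicators of events $x_{s+Q}=x_{s'+Q}$, and each of them involves at most $2w$ bits of the track. Every value of these bits is at most $1+2^{-\Delta}$ times as likely as under the uniform law. So the shift that minimizes the new $\overline\Phi$ increases it by a factor of at most $1+2^{-\Delta}$. After all $MV$ steps,
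\[
  \Phi\leq(1+2^{-\Delta})^{MV}\bigl(\nu+n^{O(1)}2^{-\Delta}\bigr)\leq\nu+2^{-\Delta/2}.
\]
The claimed bounds follow because $\Phi_{v,Q}\geq1$ and $\Phi_Q\geq0$.

It remains to evaluate $\overline\Phi$ in time $Nn^{O(1)}$. Pairs with $|s-s'|<L$ are handled one at a time by Gaussian elimination. For the others, classify each start $s$ by the set of offsets $r\in Q$ at which $x_{s+r}$ is fixed. There are $n^{O(1)}$ classes. For two given classes, a pair has probability zero unless it agrees on the offsets fixed in both, and then each remaining offset contributes a factor $1/2$. We count the agreeing pairs by sorting and subtract those with $|s-s'|<L$.
\end{proof}

A page is \textit{regular} if the following conditions hold for all $j$.
\begin{enumerate}
\item[(R1)] A $j$-localized interval in the page is $j$-matched by no other payload interval.
\item[(R2)] Every $j$-active interval $I$ in the page has $|\calC_j(I)|\leq D_j(I)$.
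\item[(R3)] Every $h$-bit substring of the page contains $111$ and differs from all $h$-bit substrings of the codeword that start in the header.
\end{enumerate}

\begin{lemma}[Most pages are regular]
\label{lem:regular}
Every codeword has at most $N2^{-\Delta/5}$ irregular pages.
\end{lemma}

\begin{proof}
If $I$ violates (R1), then $\min I$ belongs to a pair counted by $\Phi_Q$, where $Q$ consists of the first $h$ elements of its mask. There are at most $Nn^{O(1)}2^{-\Delta/2}$ such starts.

Let $\eta=2^{-\Delta/4}$ and $|Q|\leq h_0$. By Lemma~\ref{lem:shift} and the Cauchy--Schwarz inequality, each $\mu_{v,Q}$ is within $\eta/2$ of uniform in total variation. Let $\mu$ be the empirical law of $x_{s+Q}$ over all starts in batches $v,\ldots,V$. It uses at most $L$ further starts per batch, so it is within $\eta$ of uniform. Call $z$ heavy if $\mu(z)>(1+1/n)2^{-|Q|}$. The $\mu$-mass of the heavy strings exceeds their uniform mass by at least a fraction $1/(n+1)$ of itself, so it is at most $(n+1)\eta$. If $I$ violates (R2), then $x_{\min I+Q}$ is heavy, where $Q$ consists of the first $\min\{a_j(I),h_0\}$ elements of its mask. This accounts for at most $Nn^{O(1)}\eta$ starts.

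Now take $v=1$ and $Q=\{0,\ldots,h_0-1\}$. At most $N(\eta+(7/8)^{\floor{h_0/3}})$ payload substrings of length $h$ avoid $111$. Any other payload substring differs from all substrings contained in the header. Fewer than $h$ substrings of length $h$ cross the end of the header. By (R1) with $j=M$, each of them occurs in at most one page that satisfies (R1). Adding these counts proves the lemma.
\end{proof}

\subsection{Decoding a Regular Page}

\begin{lemma}[Tame patterns]
\label{lem:tame}
A local pattern is tame except with probability $2^{-\Omega(k)}$.
\end{lemma}

\begin{proof}
The number of cuts has mean at most $2bp$, so it exceeds $6bp$ with probability $2^{-\Omega(bp)}$ by the Chernoff bound. If $I$ is $j$-active, then $h\leq a_{j+1}(I)\leq(j+1)w$, and thus $2M/j=O(\lambda)$. Moreover, $a_j(I)$ takes one of $w$ values. By~\eqref{eq:spread}, there are $O(\lambda w)$ $j$-active intervals with a given start.

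Expose the fragments that start in the cell from left to right. Given the past, each is $j$-active with probability at most $q=O(p\lambda w)=O(\lambda^2/\sqrt n)$. The probability that at least $k$ of the first $\ceil{6bp}$ are $j$-active is at most
\[
  \bigl(e\ceil{6bp}q/k\bigr)^k=\bigl(O(\lambda^{-1/2})\bigr)^k .
\]
A union bound over $j$ completes the proof.
\end{proof}

\begin{lemma}[Choice of the hash]
\label{lem:hash}
Consider a page that satisfies (R2). Given the sets $\calC_j(I)$, one can find in time $N^{o(1)}$ a matrix $\Gamma$ for which the page has a collision with probability at most $2gM2^{-\Delta}$ over the cuts.
\end{lemma}

\begin{proof}
Fix a middle cell, a tame pattern $\omega$, a stage $j$, and a hypothesis $A$. For $I\in A$, write $D=D_j(I)$ and $\rho=\rho_{|I|}$. At most $3b$ members of $\calC_j(I)$ involve a variable of $\omega$. Hence
\[
  \E\bigl[|\calL_j(I)|\bigm|\omega\bigr]\leq\rho D+3b\leq\Lambda_j(I)-\frac{\rho D}{2n}.
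\]
The count $|\calL_j(I)|$ depends on at most $(L+1)D$ cut variables. Changing one of them splits or merges fragments and changes the count by at most two. By (F3),
\[
  \Pr\{|\calL_j(I)|>\Lambda_j(I)\mid\omega\}
  \leq\exp\Bigl(-\frac{\rho^2D}{8n^2(L+1)}\Bigr)\leq\exp(-2^{\Delta/2}).
\]
We always have $|\calL_j(I)|/\Lambda_j(I)\leq1/\rho\leq n^{O(1)}$, and $|A|\leq k$. Consequently,
\begin{equation}
  \E\Bigl[\prod_{I\in A}\frac{|\calL_j(I)|}{\Lambda_j(I)}\Bigm|\omega\Bigr]
  \leq1+kn^{O(k)}\exp(-2^{\Delta/2})\leq2.
  \label{eq:product}
\end{equation}

Let $\Xi(\Gamma)$ be the expected number of collisions over the cuts. For uniform $\Gamma$, two distinct words share their first $t$ hash symbols with probability $2^{-t\Delta}$. By~\eqref{eq:cost} and~\eqref{eq:product}, the contribution of $A$ to the mean of $\Xi$, given $\omega$, is at most
\[
  2\cdot2^{f_j(A)-t_j(A)\Delta}\prod_{I\in A}\Lambda_j(I)\leq2^{1-\Delta}P_j(A\mid\pi_j).
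\]
Sum over $A$, average over $\omega$, and sum over cells and stages. This gives $\E_\Gamma\Xi\leq2gM2^{-\Delta}$.

Now fix the entries of $\Gamma$ one at a time, row by row, without increasing the conditional mean of $\Xi$. To compute this mean, expand $\Xi$ over the cell, the stage, the tame pattern, the hypothesis, and the chosen members of the sets $\calC_j(I)$. There are $2^{O(n/\lambda^3+kw)}=N^{o(1)}$ terms. Each term is the product of two factors. The first is the probability that the pattern occurs and the chosen intervals are fragments, which is zero or an explicit monomial in $p$ and $1-p$. The second counts the nonzero vectors $z=W'\oplus W_j$ of an affine space that are annihilated by a prescribed number of initial rows of $\Gamma$.

A vector $z$ annihilated by the completed rows is annihilated by each untouched row with probability $1/2$. The same holds for the partly fixed row, unless $z$ is supported on its fixed entries, in which case the outcome is known. The number of vectors in each case is found by Gaussian elimination.
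\end{proof}

Call a regular page \textit{unlucky} if a middle cell has a pattern that is not tame, if the page has a collision, or if for some $j$ and $t$ more than $r_{j,t}$ middle cells have a tame pattern with $t_j(A_j)\geq t$.

\begin{lemma}[Page decoding]
\label{lem:page}
A regular page is unlucky with probability $o(n^{-2})$. If it is not unlucky and the decoder has the correct sketch and prefix for its batch, then it is decoded correctly.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:tame} and~\ref{lem:hash} handle the first two events. For the third, apply (F3) separately to the even and the odd middle cells. By~\eqref{eq:parities}, each pair $(j,t)$ fails with probability $\exp(-\Omega(gn^{-10}))=\exp(-\Omega(n^2))$.

Suppose that the page is not unlucky and lies in batch $v$. A usable fragment that starts before the batch lies inside the known prefix. So every pool string is the content of a fragment within batches $v,\ldots,V$. Conversely, consider a usable fragment that meets a middle cell of the page. It does not lie inside the prefix, and by (R1) with $j=M$ and (R3), its content occurs nowhere else in the codeword. Its content is therefore in the pool.

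Assume inductively that the page is known on $S_j$. By (R1) and the preceding paragraph, the placement step finds exactly the $j$-localized fragments that meet middle cells, with their correct contents. The list of a $j$-active interval $I$ consists of contents of members of $\calL_j(I)$, so by (R2) it has at most $D_j(I)$ entries.

Now use induction on $t$. Suppose that all words accepted before level $t$ are correct and that all cells with $t_j(A_j)<t$ are resolved. Then there are at most $r_{j,t}$ erasures, and the $t$th hash symbols are recovered correctly. A wrong word accepted at level $t$ would give a collision, so all accepted words are correct. If $t_j(A_j)=t$ in an unresolved cell, then $A_j$ with the true contents admits the solution $W_j$, and the cell becomes resolved. Hence stage $j$ recovers track $j$.
\end{proof}

\subsection{Length of the Sketches}

\begin{lemma}[Sketch length]
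\label{lem:sketch}
For every $v$,
\[
  \frac{\sigma_v}{\Nb}\leq1-p\theta\bigl(\E\sfF-\log(N_vp\theta)-H(\sfG)\bigr)+\Ot(n^{-3/2}).
\]
The right-hand side is $1-e^{-\alpha}+o(1)$.
\end{lemma}

\begin{proof}
Items (a), (b), and (d) of the sketch take $o(1)$ bits per cell. By~\eqref{eq:cost} and~\eqref{eq:parities}, item (c) takes at most
\begin{equation}
  \E\Bigl[\mathbf 1_{\{\omega\text{ tame}\}}\sum_j\kappa_j(A_j)\Bigr]+2\Delta M+o(1)
  \label{eq:percell}
\end{equation}
bits per cell, and $2\Delta M=\Ot(\sqrt n)$.

Consider the first term of the cost. Since $\pi_j$ determines $A_0,\ldots,A_{j-1}$, the chain rule shows that this term contributes
\[
  \Pr\{\omega\text{ tame}\}\,H(\pi\mid\omega\text{ tame})\leq H(\pi).
\]
Start the cycle decomposition at the first coordinate of $C$, continuing the cut sequence indefinitely. Let $\tau$ be the index of the first cycle that ends beyond $C$. A long fragment starts at any later coordinate with probability $p\theta$, so $\E\tau\leq bp\theta+2$. The set $\pi$ is determined by $(\sfG_i,\sfF_i)_{i\leq\tau}$ and the cut variable at the left end of $C$. Since $\tau$ is a stopping time, Wald's identity gives
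\begin{equation}
  H(\pi)\leq1+\E\tau\,\bigl(H(\sfG)+H(\sfF)\bigr)
  \leq bp\theta\bigl(H(\sfG)+H(\sfF)\bigr)+O(\lambda).
  \label{eq:Hpi}
\end{equation}

The other two terms of the cost are nonnegative and make sense for every pattern, so we may drop the indicator. A coordinate of $C\cap T_j$ is counted by $f_j(A_j)$ in exactly three cases: it lies in no usable fragment; it lies in some $I\in\pi$ with $j<j(I)$; or it lies in a usable fragment $I$ that crosses an end of $C$, with $j\leq j(I)$. Translation by $b$ preserves the tracks. In expectation, we may therefore replace the part inside $C$ of a fragment crossing the left end by the part outside $C$ of a fragment crossing the right end. The two terms thus contribute at most
\begin{equation}
  b\Bigl(1-\sum_{\ell=h}^L\ell\rho_\ell\Bigr)+\sum_{I\text{ usable},\ \min I\in C}\rho_{|I|}\,\zeta(I),
  \label{eq:charges}
\end{equation}
where $\zeta(I)=a_{j(I)}(I)+\log\Lambda_{j(I)}(I)$ if $I\subseteq C$, and $\zeta(I)=a_{j(I)+1}(I)\leq h+w$ otherwise.

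We compare $\zeta(I)$ with $\log(N_v\rho_{|I|})=n-O(\lambda)$. For intervals that leave $C$, the excess is at most $O(w)$, and their probabilities sum to at most one. For $I\subseteq C$, equation~\eqref{eq:budgets} shows that the excess is
\[
  2\log(1+1/n)+\max\{a_{j(I)}(I)-h_0,\,0\}.
\]
The first summand contributes $O(1)$ in total. The second is at most $2\Delta+1$, and it vanishes unless $h_0<a_j(I)<h$ for some $j\geq1$. By~\eqref{eq:spread}, this happens for at most $\sum_{j=1}^M(2\Delta+1)2M/j=\Ot(\sqrt n)$ intervals per start. Since $b\rho_\ell\leq bp^2=O(1)$, its total contribution is $\Ot(\sqrt n)$. Hence~\eqref{eq:charges} is at most
\[
  b-b\sum_{\ell=h}^L\rho_\ell\bigl(\ell-\log(N_v\rho_\ell)\bigr)+\Ot(\sqrt n).
\]
Extending the sum to all $\ell\geq h$ changes this by $o(1)$. With $\rho_\ell=p\theta P_\sfF(\ell)$, the bound becomes
\[
  b-bp\theta\bigl(\E\sfF-\log(N_vp\theta)+H(\sfF)\bigr)+\Ot(\sqrt n).
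\]
Adding~\eqref{eq:Hpi} cancels $H(\sfF)$. Substituting in~\eqref{eq:percell} and dividing by $b\geq n^2/\lambda^4$ proves the inequality. Finally, $\E\sfF-\log(N_vp\theta)-H(\sfG)=1/p+O(\Delta)$ and $\theta\to e^{-\alpha}$.
\end{proof}

\begin{lemma}[Evaluation of $\calI_N$]
\label{lem:expansion}
We have $|\calI_N-\calK_N|=\Ot(N/n^2)$.
\end{lemma}

\begin{proof}
Let $q_i$ be the probability that a word of length $i$ is torn into short fragments only, and let $\psi(z)=z\log(1/z)$. Then $P_\sfG(0)=\theta$, and $P_\sfG(i)=\theta pq_i$ for $i\geq1$. It follows that
\begin{equation}
  H(\sfG)=\log\frac1\theta+(1-\theta)\log\frac1p+\theta\Psi_N,
  \qquad
  \Psi_N\triangleq p\sum_{i\geq1}\psi(q_i).
  \label{eq:HG}
\end{equation}

We compare $\Psi_N$ with $\Psi(\alpha_N)$. Put $u=-\ln(1-p)=p+O(p^2)$ and let $t\in((i-1)u,iu]$. Round $t$ and all Poisson points in $[0,t]$ up to multiples of $u$. After scaling, this produces the torn word of length $i$, and the rounding changes each piece length by less than $u$. So the events that define $q_i$ and $\varphi_{\alpha_N}(t)$ coincide unless some Poisson piece has length within
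\[
  \delta\triangleq|uh-\alpha_N|+2u=O(p\Delta)
\]
of $\alpha_N$. If $|t-\alpha_N|>\delta$, this has probability $O((1+t)\delta)$, because there are $1+t$ pieces on average and the exponential density is at most one. Both $q_i$ and $\varphi_{\alpha_N}(t)$ decay exponentially in $t$, so values of $t$ above a large constant times $\lambda$ contribute $O(1/n)$. Since $|\psi(z)-\psi(z')|\leq\psi(|z-z'|)$ for $|z-z'|\leq1/2$, integration over $t$ gives $|\Psi_N-\Psi(\alpha_N)|=\Ot(1/n)$.

Substituting~\eqref{eq:HG} and the value of $\E\sfF$ in~\eqref{eq:IN} yields
\[
  \calI_N=N\theta\bigl(1+p(h-1-n)\bigr)+Np\theta\Bigl(\log e+\theta\log\frac1p-\theta\Psi_N\Bigr).
\]
Because $h-1-n=O(\Delta)$,
\[
  \theta\bigl(1+p(h-1-n)\bigr)=(1-p)^n+O(p^2\Delta^2)
  =e^{-\alpha_N}\Bigl(1-\frac{p\alpha_N}2\Bigr)+O(p^2\Delta^2).
\]
In the other term, replace $\theta$ by $e^{-\alpha_N}+O(p\Delta)$ and $\Psi_N$ by $\Psi(\alpha_N)$. The result is $\calK_N$, with the stated error.
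\end{proof}

\subsection{Proof of Explicit Achievability}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
The number of message bits is $K\geq\sum_{v=1}^V(\Nb-\sigma_v)$. By Stirling's formula,
\[
  \frac1V\sum_{v=1}^V\log N_v=\log\Nb+\frac{\log V!}V\leq\log\frac Ne+O(\lambda/V).
\]
Since $V\Nb=N-O(N/n^2)$, Lemma~\ref{lem:sketch} gives $K\geq\calI_N-\Ot(Nn^{-3/2})$. The bound on $K$ now follows from Lemma~\ref{lem:expansion}.

For reliability, fix any message. The header has $\Theta(N/n^3)$ records, and its RS code has dimension $O(N/n^5)$. The records remain uncut independently, each with probability $(1-p)^{4h+2}=\Omega(1)$. So a constant fraction of them survive, except with probability $\exp(-\Omega(N/n^3))$. In the header, $11$ occurs only at the start of a record. A false record must therefore lie in the payload. It then has $h$ consecutive bits in one page, and that page violates (R3). By Lemma~\ref{lem:regular}, there are $o(N/n^3)$ false records. Thus (F1) recovers the first sketch.

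Fix a batch, and let $Z$ be the number of its unlucky pages. Whether a page is unlucky depends only on its local patterns and on the sets $\calL_j(I)$ of its active intervals. A single cut variable belongs to local patterns of at most one page, and it affects whether $I'$ is a fragment for at most $L(L+1)$ usable intervals $I'$. Fix such an $I'$, a stage $j$, and a residue modulo $M$. Consider the $j$-active intervals $I$ in regular pages of the batch that start at this residue and satisfy $I'\in\calC_j(I)$. They have the same length and mask, so they all $j$-match one another. By (R2), there are at most $2^{O(w)}$ of them. Hence one cut variable changes $Z$ by at most $N^{o(1)}$.

The batch has $P=N/n^{O(1)}$ pages, and $\E Z=o(P/n^2)$ by Lemma~\ref{lem:page}. Then (F3) gives
\[
  \Pr\{Z>P/(2n^2)\}\leq\exp(-N^{1-o(1)}).
\]
Lemma~\ref{lem:regular} shows that fewer than $P/(2n^2)$ pages are irregular. Suppose that the header is decoded and that $Z\leq P/(2n^2)$ in every batch. By Lemma~\ref{lem:page} and induction on $v$, at most a fraction $n^{-2}$ of the pages of each batch are wrong, and item (d) repairs them. A union bound over the $V$ batches, together with a factor $1/p$ for conditioning on the final cut, gives the claimed error probability.

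It remains to bound the running time. The tables $P_j$ and $r_{j,t}$ take time $N^{o(1)}$. For each batch, length, and mask, the encoder sorts the intervals of the relevant batches by their masked contents, and the decoder sorts the pool in the same way. The pool itself is found by sorting the substrings of the prefix. All of this takes time $Nn^{O(1)}$ and gives access to the sets $\calC_j(I)$, the lists, and their sizes by binary search. Lemmas~\ref{lem:shift} and~\ref{lem:hash} cover the choice of shifts and matrices. Because of the abandonment rule, the decoder solves at most $2^{O(n/\lambda^3+kw)}=N^{o(1)}$ linear systems of size $n^{O(1)}$ per cell and stage. The RS operations take time $Nn^{O(1)}$.
\end{proof}

\subsection{Proof of the Optimal Code Size}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Here $x$ denotes an entire codeword. Extend the cut variables to an infinite sequence and put $J=\floor{Np\theta-N^{2/3}}$. Consider the following conditions.
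\begin{enumerate}
\item[(T1)] The first $J$ cycles have total length between $N-N^{3/4}$ and $N$.
\item[(T2)] The sums $\sum_{i\leq J}\sfF_i$ and $\sum_{i\leq J}\log(1/P_\sfG(\sfG_i))$ are within $N^{2/3}$ of $J\,\E\sfF$ and $JH(\sfG)$, respectively.
\end{enumerate}
Both hold with probability $1-o(1)$ by Chebyshev's inequality, since all summands have variance $n^{O(1)}$. For the last sum, this follows from
\[
  \Pr\{P_\sfG(\sfG)<2^{-t}\}\leq\Pr\{\sfG>2^{t/2}\}+(2^{t/2}+1)2^{-t}=O(n2^{-t/2}).
\]
By Stirling's formula,
\begin{equation}
  J\,\E\sfF-JH(\sfG)-\log J!=\calI_N+O(N^{2/3}n).
  \label{eq:stirling}
\end{equation}
In view of Lemma~\ref{lem:expansion}, it suffices to compare $K^*(N,\varepsilon)$ with $\calI_N$.

\textit{Lower bound.}
Call a word compatible with $\calY$ if it produces $\calY$ under some cut sequence that satisfies (T1) and (T2). In that case $\calY$ has at most $J+N^{3/4}$ long fragments. A compatible word is specified by an ordered list of $J$ of them, a sequence of gaps, and its remaining bits. By (T2) and~\eqref{eq:stirling}, the number of compatible words is at most
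\[
  (J+\ceil{N^{3/4}})!\;2^{JH(\sfG)+N^{2/3}}\;2^{N-J\E\sfF+N^{2/3}}
  \leq2^{N-\calI_N+O(N^{3/4}n)}.
\]
Choose $\floor{2^{\calI_N-N^{4/5}}}$ distinct codewords uniformly at random. With probability $1-o(1)$, the transmitted word is the only compatible codeword. Hence $K^*(N,\varepsilon)\geq\calI_N-O(N^{4/5})$.

\textit{Upper bound.}
Take any code with average error probability at most $\varepsilon$. For a codeword $x$, the \textit{window} at $s$ is $x_{[s,s+h)}$. Let $\calA$ be the set of starts whose window also occurs at another start. For $s\in\calA$, let $s^-$ be the nearest earlier start with the same window, if there is one. The map $s\mapsto s^-$ is injective and is defined on at least half of $\calA$. Call a cut sequence \textit{typical for $x$} if it satisfies (T1), (T2), and two further conditions.
\begin{enumerate}
\item[(T3)] At most $Np^2\lambda^4$ fragments of $x$ have length in $[h_0,h)$, and the fragments longer than $L$ have total length at most $N/n^{10}$.
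\item[(T4)] At most $p|\calA|+N^{2/3}$ fragments start in $\calA$. For at least $\theta^2|\calA|/2-N^{2/3}$ starts $s$, the windows at $s$ and $s^-$ are both uncut.
\end{enumerate}
The two quantities in (T3) have means $O(Np^2\Delta)$ and at most $N(L+1)(1-p)^L$, so Markov's inequality applies. In (T4), two windows are both uncut with probability at least $\theta^2$. By injectivity, one cut variable changes either count by at most $2h$, so (F3) applies. The cut sequence is thus typical with probability $1-o(1)$, uniformly in $x$.

For a typical cut sequence, let $\gamma=(\sfG_i,\sfF_i)_{i\leq J}$, and let $y$ be the multiset of contents of the first $J$ long fragments. Put $m(y)=\prod_{Y\in y}P_\sfF(|Y|)$. By (T2),
\begin{equation}
  \Pr(\gamma)\leq m(y)\,2^{-JH(\sfG)+N^{2/3}}.
  \label{eq:gamma}
\end{equation}
Call one of these $J$ fragments \textit{derived} if it contains a window, the \textit{target}, equal to an earlier window, the \textit{source}, that also lies in one of the $J$ fragments. Let $d$ be the number of derived fragments, and let $\mathcal M_d$ be the set of multisets $y$ that arise in this way with a given $d$. We make three counts, using the estimate
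\begin{equation}
  \sum_{i'\leq i}\binom{2N}{i'}\leq n^{3i}(1+n^{-3})^{2N}=2^{O(\lambda i+N/n^3)}.
  \label{eq:binom}
\end{equation}

First, given $y$, the output $\calY$ has at most $2^{\Ot(N/n^2)}$ possible values. The part of the word after cycle $J$, together with its cuts, has $2^{O(N^{3/4})}$ possibilities. The multiplicities of the strings shorter than $h_0$ have at most $(N+1)^{2^{h_0}}$ possibilities. The remaining fragments form a multiset of at most $q=\ceil{Np^2\lambda^4}$ strings out of fewer than $2^h$, and there are at most $\binom{2^h+q}{q}=2^{O(\Delta q)}$ such multisets. So each $y$ leads the decoder to at most $2^{\Ot(N/n^2)}$ messages.

Second, given $x$, $y$, and $d$, there are at most $2^{O(\lambda^2d+N/n^3)}$ values of $\gamma$. Suppose that the windows at $s$ and $s^-$ are uncut and that $s$ lies in the first $J$ cycles. Then both windows lie in long fragments, so $s$ lies in a derived fragment. By (T1), (T3), and (T4),
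\[
  \theta^2|\calA|/2-N^{2/3}-N^{3/4}\leq dL+N/n^{10}.
\]
Using (T4) again, we find that $O(\lambda d+N/n^{10})$ fragments start in $\calA$. Specify the sets of first and last coordinates of those among the $J$ long fragments that start in $\calA$. Every other member of $y$ occurs only once in $x$, so $\gamma$ is determined. The count now follows from~\eqref{eq:binom}.

Third, we claim that
\begin{equation}
  \sum_{y\in\mathcal M_d}m(y)\leq\frac{2^{J\E\sfF+N^{2/3}}}{J!}\,2^{-\Delta d+O(\lambda d+N/n^3)}.
  \label{eq:repeats}
\end{equation}
For each $y\in\mathcal M_d$, fix one realization and one source and target for each derived fragment. The other $J-d$ fragments have distinct contents, since the later of two equal fragments is derived. List them in any of the $(J-d)!$ orders. Next, append the derived fragments that contain their own source. Then scan the concatenated text from left to right, and at each position append the unlisted fragments whose source starts there. Sources precede their targets in $x$, so every fragment is eventually listed. Different choices of $y$ and of the initial order give different lists.

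In the resulting text, the $d$ targets are disjoint, and each starts after its source. The text can therefore be rebuilt from the target positions, the source positions, and the bits outside the targets. By (T2), there are at most $J\E\sfF+N^{2/3}-dh$ such bits. Taken in the order of their targets, the source positions form two consecutive nondecreasing sequences. Hence all the positions have at most $(d+1)\binom{2N}d^3$ possibilities. These counts hold for every sequence of $J$ fragment lengths, and the weights $\prod_iP_\sfF(\ell_i)$ of such sequences sum to one. Thus
\[
  (J-d)!\sum_{y\in\mathcal M_d}m(y)\leq(d+1)\binom{2N}d^3\,2^{J\E\sfF+N^{2/3}-dh}.
\]
Since $J!/(J-d)!\leq N^d\leq2^{(h-\Delta)d}$, estimate~\eqref{eq:binom} gives~\eqref{eq:repeats}.

Sum, over all messages, the probability that the cuts are typical and decoding is correct. The total is at least $(1-\varepsilon-o(1))|\calU|$. It is at most the sum of $\Pr(\gamma)$ over the pairs of a message and a value $\gamma$ that occur in such an event. Group these pairs by $d$ and $y$, and apply~\eqref{eq:gamma} and the three counts:
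\[
  (1-\varepsilon-o(1))|\calU|
  \leq\frac{2^{J\E\sfF-JH(\sfG)+\Ot(N/n^2)}}{J!}\sum_{d=0}^J2^{-(\Delta-O(\lambda^2))d}.
\]
The last sum is at most two because $\Delta\geq\lambda^3$. By~\eqref{eq:stirling}, $\log|\calU|\leq\calI_N+\Ot(N/n^2)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We determined the first three terms of the optimal code size for the torn-paper channel. We also attained them with a deterministic code that runs in almost linear time and is reliable for every message. The analysis is asymptotic: our parameter choices need very large $N$ and are not meant for implementation. Two questions remain open. One is whether an efficient code can reduce the remainder $\Ot(N/(\log N)^{3/2})$ of Theorem~\ref{thm:code} to the $\Ot(N/(\log N)^2)$ of Theorem~\ref{thm:size}. The other is to find the corresponding expansion for the noisy channel of~\cite{RVS,LR3}.

\begin{thebibliography}{99}

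\bibitem{SV} I. Shomorony and A. Vahid, ``Torn-paper coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~12, pp.~7904--7913, 2021.

\bibitem{XW} R. Xu and L. Wang, ``Achieving torn-paper channel capacity with successive revelation,'' arXiv:2608.24506, 2026.

\bibitem{LR2} J. Liu and N. Raviv, ``Capacity achieving torn paper codes,'' arXiv:2609.00522, 2026.

\bibitem{LR1} J. Liu and N. Raviv, ``Improved torn paper coding via local alignment,'' arXiv:2605.23076, 2026.

\bibitem{RVS} A. N. Ravi, A. Vahid, and I. Shomorony, ``Recovering a message from an incomplete set of noisy fragments,'' \emph{IEEE Trans. Inf. Theory}, 2026; arXiv:2407.05544.

\bibitem{LR3} J. Liu and N. Raviv, ``The capacity of the noisy torn paper channel and the noisy shuffling channel,'' arXiv:2610.19300, 2026.

\bibitem{BMYY} D. Bar-Lev, S. Marcovich, E. Yaakobi, and Y. Yehezkeally, ``Adversarial torn-paper codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~10, pp.~6414--6427, 2023.

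\bibitem{Wang} C. Wang, ``Optimal break-resilient codes,'' arXiv:2607.19673, 2026.

\bibitem{MW} N. Merhav and T. Weissman, ``Coding for the feedback Gel'fand--Pinsker channel and the feedforward Wyner--Ziv source,'' arXiv:cs/0509039, 2005.

\bibitem{MHU} M. Mondelli, S. H. Hassani, and R. Urbanke, ``How to achieve the capacity of asymmetric channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, 2018.

\bibitem{IMS} U. Irmak, S. Mihaylov, and T. Suel, ``Improved single-round protocols for remote file synchronization,'' in \emph{Proc. IEEE INFOCOM}, 2005.

\bibitem{BZ} E. L. Blokh and V. V. Zyablov, ``Coding of generalized concatenated codes,'' \emph{Probl. Inf. Transm.}, vol.~10, no.~3, 1974.

\bibitem{CJLW} K. Cheng, Z. Jin, X. Li, and K. Wu, ``Deterministic document exchange protocols, and almost optimal binary codes for edit errors,'' in \emph{Proc. IEEE FOCS}, 2018.

\bibitem{Haeupler} B. Haeupler, ``Optimal document exchange and new codes for insertions and deletions,'' in \emph{Proc. IEEE FOCS}, 2019.

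\bibitem{ZL} J. Ziv and A. Lempel, ``A universal algorithm for sequential data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, no.~3, pp.~337--343, 1977.

\bibitem{Justesen} J. Justesen, ``On the complexity of decoding Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~2, pp.~237--238, 1976.

\bibitem{Shoup} V. Shoup, ``New algorithms for finding irreducible polynomials over finite fields,'' \emph{Math. Comp.}, vol.~54, pp.~435--447, 1990.

\bibitem{AGHP} N. Alon, O. Goldreich, J. H{\aa}stad, and R. Peralta, ``Simple constructions of almost $k$-wise independent random variables,'' \emph{Random Struct. Algorithms}, vol.~3, no.~3, pp.~289--304, 1992.

\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989, pp.~148--188.

\end{thebibliography}

\end{document}
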